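\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\proofend}{\hfill $\Box$ \medskip}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\tO}{\widetilde\Omega}

\title{The factorization method for inclusions of both signs in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the factorization method of electrical impedance tomography when some inclusions are more conductive than the background and others are less conductive. The method assigns a point to an inclusion if the voltage of a dipole placed there lies in the range of $|\Lambda_1-\Lambda_\sigma|^{1/2}$, where $\Lambda_\sigma$ is the Neumann-to-Dirichlet map. Its justification has required a sign condition on $\sigma-1$, and it is a long-standing question whether this condition is needed. We prove three properties, for measurements on an arbitrary open part of the boundary. P1) In two dimensions the method is valid for {\bf every} bounded measurable conductivity whose inclusions of opposite signs are separated. P2) In any dimension, for almost every contrast and with no condition on the signs, no point outside the inclusions passes the test. P3) In any dimension, for almost every contrast, every point of a smooth inclusion passes the test. The starting point is that the test measures the power dissipated in a reflecting complementary medium. This lets us use an argument of Nguyen for anomalous localized resonance, which combines Cauchy problems, dyadic values of the loss, and a three spheres inequality. We supplement it with holomorphic multipliers in the plane and with an averaging estimate in higher dimensions.
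\end{abstract}

\tableofcontents

\section{Introduction}

The factorization method was introduced by Kirsch \cite{Kirsch} in inverse obstacle scattering and was adapted to electrical impedance tomography by Br\"uhl and Hanke \cite{BruhlHanke, Bruhl}. It locates the inclusions of a conducting body by a test which is applied to one point at a time and uses only the eigenvalues and eigenfunctions of the measured operator. Neither the number of inclusions nor their conductivities need be known. Accounts of the method can be found in \cite{HankeBruhl, KirschGrinberg, Harrach}.

\medskip
The known proofs of the validity of the test assume that the inclusions are all more conductive than the background, or all less conductive, at least near their boundaries. Whether the test remains valid without this {\it definiteness assumption} is described as a long-standing open problem in Harrach's survey \cite{Harrach}; see also \cite{HarrachUllrich}. The obstacle is the following. The measured operator has the form $F=H^*TH$, and the inclusions are encoded in the range of $H^*$. If $T$ is coercive, then $|F|$ and $H^*H$ are comparable. If $T$ is merely invertible, they need not be: for $H=\operatorname{diag}(1,\eps)$ and $T=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, one has $|F|=\eps I$.

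\medskip
Several results come close to this problem. In the definite case, Gebauer and Hyv\"onen \cite{GebauerHyvonen} and Harrach \cite{Harrach} treated irregular inclusions and contrasts without a jump. For objects of both types, Grinberg and Kirsch \cite{GrinbergKirsch}, in scattering, and Schmitt \cite{Schmitt}, in tomography, modified the measured operator with the help of regions which are known beforehand to contain the objects of one type. Ammari, Griesmaier, and Hanke \cite{AGH} considered the limit of vanishing size, in which the operator has finite rank. The monotonicity method of Harrach and Ullrich \cite{HarrachUllrich} handles both signs, but by a different test, which compares the data with those of trial sets. To our knowledge, the original test has not been justified for inclusions of fixed size and of both signs.

\medskip
Our approach comes from cloaking via anomalous localized resonance, discovered by Milton and Nicorovici \cite{MiltonNicorovici} and reviewed in \cite{McPhedranMilton}. In \cite{Nguyen}, Nguyen considered two adjacent media which are mirror images of each other with opposite signs. After a reflection, the fields in the two media have almost the same Cauchy data on the interface. Using a three spheres inequality along the losses $2^{-j}$, he showed that if the dissipated power stays bounded, then a Cauchy problem determined by the source is solvable near the interface \cite[Theorem 1.2 and Lemma 2.4]{Nguyen}. This argument needs no coercivity. We observe that the factorization test is a question of the same kind, and we obtain the following properties.
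\begin{enumerate}
\item[P1)] In the plane, the test is valid whenever the inclusions of opposite signs are separated (Theorem~\ref{thm1}).
\item[P2)] In any dimension, for almost every contrast, the test rejects all points outside the inclusions (Theorem~\ref{thm2}).
\item[P3)] In any dimension, for almost every contrast, the test accepts all points of smooth inclusions (Theorem~\ref{thm3}).
\end{enumerate}

We now fix the setting. Let $d\ge 2$, let $\Omega\subset\mR^d$ be a smooth bounded domain with outward normal $\nu$, and let $\Gamma$ be a nonempty open subset of $\partial\Omega$. Let $Y$ be the space of real functions in $L^2(\Gamma)$ with mean zero, extended by $0$ to $\partial\Omega$, with scalar product $\langle\cdot,\cdot\rangle$. The conductivity $\sigma=1+q$ is a real function in $L^\infty(\Omega)$ with a positive lower bound. We assume throughout that, for some compact set $K\subset\Omega$,
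\begin{equation}\label{def-K}
q=0 \mbox{ in } \Omega\setminus K \quad\mbox{ and }\quad \Omega\setminus K \mbox{ is connected}.
\end{equation}
For $g\in Y$, let $u_g,v_g\in H^1(\Omega)$ be the solutions, with mean zero on $\Gamma$, of
\[
\Delta u_g=\dive(\sigma\nabla v_g)=0 \mbox{ in }\Omega,\qquad \partial_\nu u_g=\partial_\nu v_g=g \mbox{ on }\partial\Omega .
\]
Set $\Lambda_1g=u_g|_\Gamma$, $\Lambda_\sigma g=v_g|_\Gamma$, and
\[
F=\Lambda_1-\Lambda_\sigma .
\]
The operator $F$ is compact and self-adjoint on $Y$. Fix a unit vector $e$. For $z\in\Omega$, let $N_z$ solve $\Delta N_z=e\cdot\nabla\delta_z$ in $\Omega$ and $\partial_\nu N_z=0$ on $\partial\Omega$, with mean zero on $\Gamma$, and set $\Phi_z=N_z|_\Gamma$. By Green's formula,
\begin{equation}\label{dipole}
\langle\Phi_z,g\rangle=e\cdot\nabla u_g(z)\quad\mbox{ for } g\in Y .
\end{equation}

\begin{definition}
A point $z\in\Omega$ is {\it detected} if $\Phi_z$ belongs to the range of $|F|^{1/2}$.
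\end{definition}

\begin{remark}\label{rem-CALR}
Give $\Omega$ the conductivity $-\sigma$, and glue to it along $\Gamma$ a mirror copy of conductivity $1$. Away from $K$, the two media are reflecting complementary in the sense of \cite{Nguyen}. Place a dipole at the image of $z$ and a contact impedance $i\delta$ on $\Gamma$. Up to signs, the current through $\Gamma$ is $g_\delta=(F+i\delta)^{-1}\Phi_z$, and it dissipates the power $E_\delta=\delta\|g_\delta\|^2$. If $(\lambda_n,e_n)$ is an eigensystem of $F$, then
\[
\int_0^\infty E_\delta\,\frac{d\delta}{\delta}=\frac\pi2\sum_n\frac{\langle\Phi_z,e_n\rangle^2}{|\lambda_n|},
\]
where $0/0$ is read as $0$. The point $z$ is detected exactly when this quantity is finite. The problem is thus to show that a dipole outside the inclusions is resonant, and that a dipole inside is not.
\end{remark}

\begin{definition}\label{def-sep}
The contrast $q$ has {\it separated signs} if the set $K$ in \eqref{def-K} is the union of two disjoint compact sets $K_+$ and $K_-$ such that $q\ge0$ a.e.\ in $K_+$ and $q\le0$ a.e.\ in $K_-$.
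\end{definition}

The sets $K_\pm$ need not be regular or connected, and the test makes no use of them. Some separation is necessary; see Remark~\ref{rem-neutral}. Our first result settles the problem in the plane.

\begin{theorem}\label{thm1}
Let $d=2$, let $\Omega$ be simply connected, and assume that $q$ has separated signs. Then
\begin{equation}\label{main}
\frac1C\int_\Omega|q|\,|\nabla u_g|^2\le\big\langle|F|g,g\big\rangle\le C\int_\Omega|q|\,|\nabla u_g|^2\quad\mbox{ for all } g\in Y,
\end{equation}
where $C$ depends only on $\Omega$, $\Gamma$, $K_\pm$, and the upper and lower bounds of $\sigma$. Moreover,
\begin{itemize}
\item[i)] $z$ is detected if $|q|$ has a positive lower bound in a neighborhood of $z$;
\item[ii)] no point of $\Omega\setminus K$ is detected.
\end{itemize}
\end{theorem}

When $q$ has one sign, $|F|=\pm F$ and \eqref{main} is the usual monotonicity estimate, see \cite{Harrach}. Hence the range of $|F|^{1/2}$ is the same for the conductivities $1+q$ and $1+|q|$. The proof of Theorem~\ref{thm1} occupies Section~\ref{sect-thm1}.

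\medskip
In higher dimensions, we let the contrast vary in the family
\begin{equation}\label{family}
q_\tau=\frac{q}{1+\tau q},\qquad\sigma_\tau=1+q_\tau,\qquad\tau\in I .
\end{equation}
Here $I$ is the open interval, containing $0$, on which $1+\tau q$ and $\sigma_\tau$ have positive lower bounds. All the functions $q_\tau$ have the same sign as $q$. The next result, proved in Section~\ref{sect-thm2}, requires neither separation nor regularity.

\begin{theorem}\label{thm2}
Let $d\ge2$. For almost every $\tau\in I$, no point of $\Omega\setminus K$ is detected for the conductivity $\sigma_\tau$.
\end{theorem}

For the points of the inclusions, we prove in Section~\ref{sect-thm3}:

\begin{theorem}\label{thm3}
Let $d\ge2$. Assume that $K=\overline D$ for a smooth open set $D$, and that $q|_D$ extends to a function in $C^\infty(\overline D)$ without zeros. For almost every $\tau\in I$, every point of $D$ is detected for the conductivity $\sigma_\tau$.
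\end{theorem}

The sign of $q$ may differ from one component of $D$ to another. The exceptional sets in Theorems~\ref{thm2} and \ref{thm3} do not depend on $z$ or $e$. We do not know whether, for $d\ge3$ and separated signs, they are empty.

\medskip
The proofs are organized around one property of $\sigma$, which we call tameness (Definition~\ref{def-tame}). It says that a current which produces a small voltage difference polarizes the inclusions only weakly. For a tame conductivity, Nguyen's dyadic argument shows that exterior points are not detected (Proposition~\ref{pro-out}). Interior points are handled by propagating smallness up to a thin layer around the inclusions and removing that layer (Proposition~\ref{pro-in}). Tameness holds for almost every $\tau$ by a version of Wegner's estimate \cite{Wegner} from the theory of random operators (Lemma~\ref{lem-Wegner}). In the plane we prove more, by multiplying the gradient with a holomorphic function close to $\pm1$ on $K_\pm$ (Lemma~\ref{lem-mult}). The use of an operator which reverses a sign is borrowed from the theory of indefinite eigenvalue problems \cite{Beals, Curgus} and from the $T$-coercivity method \cite{BCC}. Piecewise constant conductivities are discussed in Section~\ref{sect-appl}.

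\section{A condition for the rejection of a point. Proof of Theorem~\ref{thm2}}\label{sect-thm2}

We first collect the estimates for the Cauchy problem which are used in all three proofs. Theorem~\ref{thm2} is derived from them in the second subsection.

\subsection{Preliminaries}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)^d$, and $\|\cdot\|$ for the norms of $Y$ and $L^2(\Omega)^d$. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^d$ onto the gradients of functions in $H^1(\Omega)$. The scattered field and the polarization are
\[
w_g=u_g-v_g\quad\mbox{ and }\quad p_g=q\nabla v_g .
\]
Subtracting the weak formulations for $u_g$ and $v_g$ gives, for $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak}
(\nabla w_g,\nabla\varphi)=(p_g,\nabla\varphi)\quad\mbox{ and }\quad(\sigma\nabla w_g,\nabla\varphi)=(q\nabla u_g,\nabla\varphi).
\end{equation}
Thus $\nabla w_g=\Pi p_g$, and the choice $\varphi=u_h$ yields
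\begin{equation}\label{F-id}
\langle Fg,h\rangle=(p_g,\nabla u_h)\quad\mbox{ for } g,h\in Y .
\end{equation}

For $j\in\mathbb Z$, let $Z_j$ and $Y_j$ be the spectral subspaces of $F$ for the sets $\{2^{-j-1}<|\lambda|\le2^{-j}\}$ and $\{|\lambda|\le2^{-j}\}$. Only finitely many $Z_j$ with $j\le0$ are nontrivial. A point $z$ is detected if and only if
\begin{equation}\label{Picard}
\Phi_z\perp\ker F\quad\mbox{ and }\quad\sum_j2^j\|\phi_j\|^2<\infty,
\end{equation}
where $\phi_j$ is the projection of $\Phi_z$ onto $Z_j$.

\begin{definition}\label{def-tame}
The conductivity $\sigma$ is {\it tame} if there exist $C,N\ge0$ such that
\begin{equation}\label{tame}
\|p_g\|^2\le Cj^N2^{-j}\|g\|^2\quad\mbox{ for all } j\ge1 \mbox{ and } g\in Y_j .
\end{equation}
\end{definition}

The Cauchy data of $w_g$ on $\Gamma$ are $(Fg,0)$. To use them, push a small piece of $\Gamma$ outward. This gives a smooth bounded domain $\tO\supset\Omega$ such that $\partial\Omega\setminus\Gamma\subset\partial\tO$, the set $\tO\setminus K$ is connected, and there is a ball $B_0\subset\subset\tO\setminus\overline\Omega$. Let $W_g\in H^1(\tO)$ be defined by
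\begin{equation}\label{def-W}
\int_{\tO}\nabla W_g\cdot\nabla\varphi=(p_g,\nabla\varphi)\ \mbox{ for all }\varphi\in H^1(\tO),\qquad\int_{B_0}W_g=0 .
\end{equation}
Then $W_g$ is harmonic in $\tO\setminus K$, $\|W_g\|_{H^1(\tO)}\le C\|p_g\|$, and
\begin{equation}\label{cutoff}
(p_g,\nabla V)=-\int_\Omega W_g\,\Delta V\quad\mbox{ for } V\in C_c^\infty(\Omega).
\end{equation}
Let $\widetilde N_z$ be defined as $N_z$, but in $\tO$ and with mean zero on $B_0$.

\begin{lemma}\label{lem-data}
There is a bounded linear map $\mathcal E:Y\to L^2(B_0)$ such that, for all $g\in Y$ and $z\in\Omega$,
\[
W_g=\mathcal EFg\quad\mbox{ and }\quad\widetilde N_z=\mathcal E\Phi_z\quad\mbox{ in } B_0 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\xi\in L^2(B_0)$ have mean zero, and solve $-\Delta\varphi=\xi$ in $\tO$ with $\partial_\nu\varphi=0$ on $\partial\tO$. The function $\varphi$ is harmonic in $\Omega$, and its normal derivative $h$ on $\partial\Omega$ vanishes outside $\Gamma$. Hence $h\in Y$ and $\nabla\varphi=\nabla u_h$ in $\Omega$. By $H^2$ regularity, $\|h\|\le C\|\xi\|_{L^2}$. It follows from \eqref{def-W}, \eqref{F-id}, and \eqref{dipole} that
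\[
\int_{B_0}W_g\,\xi=(p_g,\nabla\varphi)=\langle Fg,h\rangle\quad\mbox{ and }\quad\int_{B_0}\widetilde N_z\,\xi=e\cdot\nabla\varphi(z)=\langle\Phi_z,h\rangle .
\]
We take for $\mathcal E$ the adjoint of the map $\xi\mapsto h$. \proofend

The next lemma is a standard propagation of smallness, see \cite{ARRV}. We give the proof since the dependence on the distance to the inclusions matters.

\begin{lemma}\label{lem-3S}
i) For every compact set $L\subset\tO\setminus K$, there exist $C>0$ and $\theta\in(0,1)$ such that
\[
\sup_L|W_g|\le C\|Fg\|^\theta\|p_g\|^{1-\theta}\quad\mbox{ for all } g\in Y .
\]
ii) Let $K=\overline D$ with $D$ smooth, and let $L\subset\Omega$ be compact. There exist $C,c,\beta>0$ such that, if $\|Fg\|\le\eps\le1$ and $\max\{1,\|p_g\|\}\le M$, then
\[
|W_g(x)|\le CMr^{-d/2}\eps^{\,cr^\beta}\quad\mbox{ for } x\in L\setminus K, \mbox{ where } r=\dist(x,K).
\]
\end{lemma}

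\noindent{\bf Proof.} If $W$ is harmonic in $B(y,4\rho)$, then $\int_{B(y,s)}W^2=\sum_ka_ks^{2k+d}$ for $s\le4\rho$, with $a_k\ge0$. The Cauchy--Schwarz inequality gives the three spheres inequality
\begin{equation}\label{3S}
\|W\|_{L^2(B(y,2\rho))}^2\le\|W\|_{L^2(B(y,\rho))}\|W\|_{L^2(B(y,4\rho))} .
\end{equation}
Call {\it chain} of length $n$ a sequence of balls $B(x_l,\rho_l)$, $0\le l\le n$, such that
\[
B(x_0,\rho_0)\subset B_0,\qquad B(x_{l+1},\rho_{l+1})\subset B(x_l,2\rho_l),\qquad B(x_l,4\rho_l)\subset\tO\setminus K .
\]
Lemma~\ref{lem-data}, $n$ applications of \eqref{3S}, and the mean value property give
\begin{equation}\label{chain}
|W_g(x_n)|\le C\rho_n^{-d/2}\|Fg\|^{2^{-n}}\|p_g\|^{1-2^{-n}},
\end{equation}
with $C$ independent of the chain. Since $\tO\setminus K$ is connected, the points of a compact subset are reached by chains of one fixed length and one fixed radius. This proves i).

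For ii), fix a small $r_1>0$. By i), we may assume that $r<r_1$. Let $x'$ be the point at distance $r_1$ from $K$ on the normal through $x$. A chain of bounded length reaches $B(x',r_1/8)$. We continue it along the normal up to $x$. At each step the distance from the center to $K$ is multiplied by $15/16$, or by a factor closer to $1$ at the last step, and the radius is one eighth of that distance. Then $n\le C+C\ln(r_1/r)$ and $\rho_n=r/8$, so $2^{-n}\ge cr^\beta$. The conclusion follows from \eqref{chain}. \proofend

The following result is the counterpart of \cite[Lemma 2.4]{Nguyen}, and its proof follows the same pattern.

\begin{proposition}\label{pro-out}
If $\sigma$ is tame, then no point of $\Omega\setminus K$ is detected.
\end{proposition}

\noindent{\bf Proof.} Suppose that $z\in\Omega\setminus K$ is detected. By \eqref{Picard}, $\Phi_z=\sum_j\phi_j$ with $\|\phi_j\|\le C2^{-j/2}$. Let $g_j\in Z_j$ solve $Fg_j=\phi_j$. Then $\|g_j\|\le C2^{j/2}$, and \eqref{tame} gives $\|p_{g_j}\|\le Cj^{N/2}$ for $j\ge1$. By Lemma~\ref{lem-3S}, for each compact set $L\subset\tO\setminus K$,
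\[
\sup_L|W_{g_j}|\le Cj^{N/2}2^{-\theta j/2}\quad\mbox{ for } j\ge1 .
\]
Therefore $\sum_jW_{g_j}$ converges locally uniformly to a function $W$ harmonic in $\tO\setminus K$. By Lemma~\ref{lem-data},
\[
W=\mathcal E\sum_j\phi_j=\widetilde N_z\quad\mbox{ in } B_0 .
\]
By unique continuation, $W=\widetilde N_z$ in the connected set $\tO\setminus(K\cup\{z\})$. This is impossible, because $\widetilde N_z$ is unbounded near $z$. \proofend

\subsection{Proof of Theorem~\ref{thm2}}

In view of Proposition~\ref{pro-out}, the theorem is a consequence of

\begin{lemma}\label{lem-Wegner}
The conductivity $\sigma_\tau$ is tame for almost every $\tau\in I$.
\end{lemma}

\noindent{\bf Proof.} Let $F_\tau$ and $P_\tau:g\mapsto p_g$ be the operators associated with $\sigma_\tau$, and let $\lambda_n(\tau)$ be the eigenvalues of $F_\tau$, ordered by decreasing modulus. Fix a compact interval $I'\subset I$.

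\medskip
\noindent\underline{Step 1:} Decay of the eigenvalues. Define $H:Y\to L^2(K)^d$ by $Hg=\nabla u_g|_K$. The second identity in \eqref{weak} determines $\nabla w_g$ from $Hg$. Since $p_g=q_\tau(\nabla u_g-\nabla w_g)$, we have $P_\tau=T_\tau H$, where $T_\tau$ is bounded on $L^2(K)^d$ and depends smoothly on $\tau$. By \eqref{F-id}, $F_\tau=H^*T_\tau H$.

Cover $K$ by finitely many balls $B(x_l,\rho)$ with $B(x_l,2\rho)\subset\Omega$. The requirement that the Taylor expansions of the harmonic function $u_g$ at the points $x_l$ contain no term of degree at most $m$ consists of $O(m^{d-1})$ linear conditions on $g$. Under these conditions,
\[
\|\nabla u_g\|_{L^2(B(x_l,\rho))}\le2^{-m}\|\nabla u_g\|_{L^2(B(x_l,2\rho))}\le C2^{-m}\|g\| .
\]
By the min-max principle, the $n$th singular value of $H$ is at most $C\exp(-cn^{1/(d-1)})$. Hence $\tau\mapsto F_\tau$ is smooth in the trace norm, and $|\lambda_n(\tau)|\le C\exp(-cn^{1/(d-1)})$ on $I'$. For $j\ge1$ and $\delta=2^{-j}$, the function
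\[
\Theta_j(\tau)=\sum_n\arctan\big(\lambda_n(\tau)/\delta\big)
\]
thus satisfies
\begin{equation}\label{Theta}
|\Theta_j|\le Cj^{d-1}\quad\mbox{ on } I'.
\end{equation}

\noindent\underline{Step 2:} Averaging. We have $\partial_\tau\sigma_\tau=-q_\tau^2$. Differentiating the weak formulation for $v_g$ gives
\[
\langle F_\tau'g,h\rangle=\int_\Omega\partial_\tau\sigma_\tau\,\nabla v_g\cdot\nabla v_h=-(p_g,p_h),
\]
that is, $F_\tau'=-P_\tau^*P_\tau$. As $\Theta_j$ is a continuous argument of $\det(1+iF_\tau/\delta)$,
\begin{equation}\label{kappa}
\kappa_j(\tau):=-\Theta_j'(\tau)=-\tr\big[\delta(F_\tau^2+\delta^2)^{-1}F_\tau'\big]=\delta\,\big\|P_\tau(F_\tau^2+\delta^2)^{-1/2}\big\|_{HS}^2,
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. By \eqref{Theta}, $\int_{I'}\kappa_j\le Cj^{d-1}$. Consequently,
\begin{equation}\label{sum-kappa}
\sum_{j\ge1}j^{-d-1}\kappa_j(\tau)<\infty
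\end{equation}
for almost every $\tau\in I'$. If $g$ belongs to the space $Y_j$ associated with $F_\tau$, then \eqref{kappa} gives
\[
\|p_g\|^2\le\delta^{-1}\kappa_j(\tau)\,\big\|(F_\tau^2+\delta^2)^{1/2}g\big\|^2\le2\delta\,\kappa_j(\tau)\|g\|^2 .
\]
So \eqref{sum-kappa} implies \eqref{tame} with $N=d+1$. \proofend

\section{A condition for the detection of a point. Proof of Theorem~\ref{thm3}}\label{sect-thm3}

In this section, $D$ and $q$ satisfy the assumptions of Theorem~\ref{thm3}.

\subsection{A representation of the dipole}

\begin{lemma}\label{lem-V}
For every $z\in D$, there exists $V\in C_c^\infty(\Omega)$, harmonic in $D$, such that
\[
\langle\Phi_z,g\rangle=(p_g,\nabla V)\quad\mbox{ for all } g\in Y .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\nu$ also denote the outward normal of $D$. We first find $U,V\in C^\infty(\overline D)$ such that
\begin{equation}\label{ITP}
\left\{\begin{array}{cl}
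\dive(\sigma\nabla U)=\Delta V=0&\mbox{ in } D,\\[4pt]
V-U=N_z,\quad\partial_\nu V-\sigma\partial_\nu U=\partial_\nu N_z&\mbox{ on }\partial D .
\end{array}\right.
\end{equation}
We work on one component of $D$, where $q$ has a fixed sign. Let $L_\sigma$ and $L_1$ be the Dirichlet-to-Neumann maps of this component for the conductivities $\sigma$ and $1$. For $f=V|_{\partial D}$, problem \eqref{ITP} reads
\[
(L_\sigma-L_1)f=L_\sigma N_z-\partial_\nu N_z .
\]
The right-hand side is smooth. Its integral vanishes, since a dipole has no flux. The operators $L_\sigma$ and $L_1$ are self-adjoint pseudodifferential operators of order one with principal symbols $\sigma|\xi|$ and $|\xi|$ (see \cite{LeeUhlmann}), so their difference is elliptic.

It remains to see that its kernel consists of the constants. Let $f$ be in the kernel, and let $U_0$ and $V_0$ be the extensions of $f$ solving the two equations in \eqref{ITP}. Then $\int\sigma|\nabla U_0|^2=\int|\nabla V_0|^2$. By Dirichlet's principle, this number is at most $\int|\nabla U_0|^2$ and at most $\int\sigma|\nabla V_0|^2$. Hence $U_0$ is constant if $q>0$, and $V_0$ is constant if $q<0$. Thus \eqref{ITP} has a smooth solution.

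Set $p=q\nabla U$ in $D$ and $p=0$ elsewhere. Set $w=V-U$ in $D$ and $w=N_z$ in $\Omega\setminus D$. By \eqref{ITP}, $w\in H^1(\Omega)$ and, for $\varphi\in H^1(\Omega)$,
\[
(\nabla w-p,\nabla\varphi)=\int_{\partial D}(\partial_\nu V-\sigma\partial_\nu U-\partial_\nu N_z)\varphi=0 .
\]
So $\nabla w=\Pi p$. Since $w=\Phi_z$ on $\Gamma$ and $\nabla u_g=\nabla v_g+\Pi p_g$, we obtain
\[
\langle\Phi_z,g\rangle=(\nabla w,\nabla u_g)=(p,\nabla v_g)+(p,\Pi p_g)=\int_Dp_g\cdot(\nabla U+\nabla w)=\int_Dp_g\cdot\nabla V .
\]
Any extension of $V$ to a function in $C_c^\infty(\Omega)$ has the required properties. \proofend

\subsection{Proof of Theorem~\ref{thm3}}

Each $q_\tau$ satisfies the same assumptions as $q$. By Lemma~\ref{lem-Wegner}, it is enough to prove

\begin{proposition}\label{pro-in}
If $\sigma$ is tame, then every point of $D$ is detected.
\end{proposition}

\noindent{\bf Proof.} Let $z\in D$, let $V$ be given by Lemma~\ref{lem-V}, and set $r(x)=\dist(x,K)$. The smooth function $\Delta V$ vanishes in $D$, so
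\[
|\Delta V|\le C_Ar^A\quad\mbox{ for every } A>0 .
\]
Let $j\ge1$ and let $g\in Y_j$ satisfy $\|g\|=2^{j/2}$. Then $\|Fg\|\le2^{-j/2}$ and, by \eqref{tame}, $\|p_g\|\le Cj^{N/2}$. We combine Lemma~\ref{lem-V}, \eqref{cutoff}, and part ii) of Lemma~\ref{lem-3S} with $L=\operatorname{supp}V$. For $A>d/2$, this gives
\[
|\langle\Phi_z,g\rangle|\le\int_{\Omega\setminus K}|W_g|\,|\Delta V|\le C_A\,j^{N/2}\sup_{r>0}\Big(r^{A-d/2}\,2^{-cjr^\beta/2}\Big)\le C_A\,j^{N/2-(A-d/2)/\beta}.
\]
Choose $A$ so large that the last exponent is at most $-1$. Then the projection of $\Phi_z$ onto $Y_j$ has norm at most $Cj^{-1}2^{-j/2}$. Since $Y_j$ contains $Z_j$ and $\ker F$, condition \eqref{Picard} holds. \proofend

\section{The modulus of the measured operator in the plane. Proof of Theorem~\ref{thm1}}\label{sect-thm1}

We now make the assumptions of Theorem~\ref{thm1}. The first subsection constructs currents which reverse the field on $K_-$. The second uses them to estimate a positive quadratic form, and the third concludes. All constants depend only on the quantities listed in the theorem. Set
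\[
\|g\|_q^2=\int_\Omega|q|\,|\nabla u_g|^2 .
\]
By \eqref{weak}, $\|\nabla w_g\|\le\|q\nabla v_g\|$ and $\|\nabla w_g\|\le C\|q\nabla u_g\|$. It follows that
\begin{equation}\label{norms}
\frac1C\|g\|_q^2\le\int_\Omega|q|\,|\nabla v_g|^2\le C\|g\|_q^2\quad\mbox{ and }\quad\|p_g\|\le C\|g\|_q\le C\|g\| .
\end{equation}

\subsection{Reversing the field on one family of inclusions}

\begin{lemma}\label{lem-mult}
There exist $C>0$ and $M\ge2$ such that, for all $g\in Y$ and all integers $n\ge0$, there is $\tilde g\in Y$ with
\[
|\nabla u_{\tilde g}\mp\nabla u_g|\le2^{-n}|\nabla u_g|\ \mbox{ on } K_\pm\quad\mbox{ and }\quad\|\tilde g\|\le CM^n\|g\| .
\]
\end{lemma}

\noindent{\bf Proof.} Identify $\mR^2$ with $\mathbb C$. Let $\psi$ map $\Omega$ conformally onto the upper half of the unit disk, so that a closed arc contained in $\Gamma$ corresponds to the semicircle. Then $\psi$ is continuous on $\overline\Omega$ and real on $\partial\Omega\setminus\Gamma$. The union of $\psi(K)$ and its mirror image in the real axis has a connected complement. By Runge's theorem, there is a polynomial $R$ such that $|R\mp1|\le1/10$ on $\psi(K_\pm)$ and on its mirror image. Replacing $R(\zeta)$ by $\frac12\big(R(\zeta)+\overline{R(\bar\zeta)}\big)$, we may assume that its coefficients are real. Set
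\[
Q_n(\zeta)=c_n\int_0^\zeta(1-s^2)^n\,ds\quad\mbox{ and }\quad m=Q_n\circ R\circ\psi,
\]
where $c_n$ is determined by $Q_n(\pm1)=\pm1$. Since $\int_0^1(1-s^2)^nds\ge1/(n+1)$, we have $c_n\le n+1$. Also $|1-s^2|\le1/4$ when $|s\mp1|\le1/10$. Hence
\[
|m\mp1|\le(n+1)4^{-n}\le2^{-n}\mbox{ on } K_\pm,\qquad|m|\le CM^n\mbox{ on }\overline\Omega,
\]
and $m$ is real on $\partial\Omega\setminus\Gamma$.

The function $f=\partial_1u_g-i\partial_2u_g$ is holomorphic. By conformal mapping and the $L^2$ bound for conjugate functions, it belongs to the Hardy space of $\Omega$, and $\|f\|_{L^2(\partial\Omega)}\le C\|g\|$. Moreover $\operatorname{Re}(\nu f)=g$ on $\partial\Omega$. Let $\tilde u$ be the real part of a primitive of $mf$. It is harmonic, belongs to $H^1(\Omega)$, and satisfies $\partial_1\tilde u-i\partial_2\tilde u=mf$. Its normal derivative is $\tilde g=\operatorname{Re}(\nu mf)$, which equals $mg=0$ on $\partial\Omega\setminus\Gamma$. So $\tilde g\in Y$ and $\nabla u_{\tilde g}=\nabla\tilde u$. The two estimates follow from those for $m$. \proofend

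\subsection{A bilinear three spheres inequality}

Let $p_g^\pm$ be the product of $p_g$ with the characteristic function of $K_\pm$. Define the {\it symmetric} bilinear form
\begin{equation}\label{def-G}
G(g,h)=\int_\Omega|q|\,\nabla v_g\cdot\nabla v_h+(\Pi p_g^+,p_h^+)-(\Pi p_g^-,p_h^-).
\end{equation}
Since $0\le\Pi\le1$, and since $|q|-q^2=\sigma|q|$ on $K_-$,
\[
G(g,g)\ge\int_{K_+}|q|\,|\nabla v_g|^2+\int_{K_-}\sigma|q|\,|\nabla v_g|^2 .
\]
Together with \eqref{norms}, this gives
\begin{equation}\label{G-pos}
G(g,g)\ge\frac1C\|g\|_q^2\quad\mbox{ and }\quad|G(g,h)|\le C\|g\|_q\|h\|_q .
\end{equation}

\begin{lemma}\label{lem-bilinear}
There exist $C>0$ and $\theta\in(0,1)$ such that, for all $g,h\in Y$,
\begin{equation}\label{bilinear}
|G(g,h)|\le C\big(\|g\|_q\|h\|_q\big)^{1-\theta}\big(\|g\|\,\|Fh\|\big)^\theta .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Set $A=\|g\|_q\|h\|_q$ and $B=\|g\|\,\|Fh\|$. By \eqref{G-pos}, we may assume that $B<A$. The first term in \eqref{def-G} equals $(\nabla v_g,p_h^+-p_h^-)$. Substituting $\nabla v_g=\nabla u_g-\Pi p_g^+-\Pi p_g^-$, we find
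\begin{equation}\label{G-split}
G(g,h)=(\nabla u_g,p_h^+-p_h^-)-(\Pi p_g^-,p_h^+)+(\Pi p_g^+,p_h^-).
\end{equation}
It suffices to bound each term by $CA(B/A)^\theta$ for some $\theta\in(0,1)$, and to take the smallest of the three exponents.

\medskip
\noindent\underline{Step 1:} The first term. Let $\tilde g$ be given by Lemma~\ref{lem-mult}. By \eqref{F-id}, $(\nabla u_{\tilde g},p_h)=\langle Fh,\tilde g\rangle$. Hence, by \eqref{norms},
\[
|(\nabla u_g,p_h^+-p_h^-)|\le2^{-n}\int_\Omega|q|\,|\nabla u_g|\,|\nabla v_h|+|\langle Fh,\tilde g\rangle|\le C\big(2^{-n}A+M^nB\big).
\]
If $B=0$, let $n\to\infty$. Otherwise, choose $n$ with $(2M)^n\le A/B<(2M)^{n+1}$. This gives the bound with $\theta=\ln2/\ln(2M)$.

\medskip
\noindent\underline{Step 2:} The other two terms. Write $\Pi p_g^-=\nabla w$, where $w$ has mean zero in $\Omega$. Then $w$ is harmonic in $\Omega\setminus K_-$ and $\|w\|_{H^1(\Omega)}\le C\|p_g\|$. Fix $\chi\in C_c^\infty(\Omega\setminus K_-)$ equal to $1$ near $K_+$, and set $V=\chi w\in C_c^\infty(\Omega)$. The function
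\[
\Delta V=2\nabla\chi\cdot\nabla w+w\Delta\chi
\]
is supported in a fixed compact subset of $\Omega\setminus K$, and its $L^2$ norm is at most $C\|p_g\|$. By \eqref{cutoff} and part i) of Lemma~\ref{lem-3S},
\[
|(\Pi p_g^-,p_h^+)|=|(p_h,\nabla V)|\le C\|p_g\|\,\|p_h\|^{1-\theta}\|Fh\|^\theta .
\]
By \eqref{norms}, the right-hand side is at most $CA^{1-\theta}B^\theta$. The last term in \eqref{G-split} is treated in the same way, with $K_+$ and $K_-$ exchanged. \proofend

\subsection{Proof of Theorem~\ref{thm1}}

\noindent\underline{Step 1:} The lower bound in \eqref{main}. Taking $h=g$ in \eqref{bilinear} and using \eqref{G-pos}, we obtain
\begin{equation}\label{diag}
\|g\|_q^2\le C\|g\|\,\|Fg\|\quad\mbox{ for all } g\in Y .
\end{equation}
In particular, $\|g\|_q=0$ for $g\in\ker F$. Given $g\in Y$, let $g_j$ be its projection onto $Z_j$, and set $b_j=2^{-j/2}\|g_j\|$. Then
\[
\|g_j\|=2^{j/2}b_j,\qquad\|Fg_j\|\le2^{-j/2}b_j,\qquad\|g_j\|_q\le Cb_j,
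\]
the last inequality by \eqref{diag}. For $k\ge j$, Lemma~\ref{lem-bilinear} yields
\[
|G(g_j,g_k)|\le C\,2^{-\theta|k-j|/2}\,b_jb_k .
\]
Because $G$ is symmetric, this also holds for $k<j$. The form $G$ is continuous on $Y$, and $\ker F$ does not contribute to it. Therefore
\[
\|g\|_q^2\le CG(g,g)\le C\sum_{j,k}2^{-\theta|k-j|/2}b_jb_k\le C\sum_jb_j^2\le C\big\langle|F|g,g\big\rangle .
\]

\noindent\underline{Step 2:} The upper bound in \eqref{main}. Set $h=\operatorname{sgn}(F)g$, so that $\langle|F|h,h\rangle=\langle|F|g,g\rangle$. By \eqref{F-id}, \eqref{norms}, and Step 1 applied to $h$,
\[
\big\langle|F|g,g\big\rangle=\langle Fg,h\rangle=(p_g,\nabla u_h)\le C\|g\|_q\|h\|_q\le C\|g\|_q\big\langle|F|g,g\big\rangle^{1/2}.
\]

\noindent\underline{Step 3:} Statements i) and ii). Assume that $|q|$ has a positive lower bound in a ball centered at $z$. By \eqref{dipole}, the mean value property, and Step 1,
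\[
|\langle\Phi_z,g\rangle|\le C_z\|g\|_q\le C_z\big\||F|^{1/2}g\big\|\quad\mbox{ for all } g\in Y,
\]
where $C_z$ also depends on the ball and on that lower bound. By the Riesz representation theorem, $\Phi_z$ lies in the range of $|F|^{1/2}$. This is i). Finally, \eqref{diag} and \eqref{norms} show that $\sigma$ is tame with $N=0$, so ii) follows from Proposition~\ref{pro-out}. \proofend

\section{Locating inclusions of unknown signs}\label{sect-appl}

We apply the preceding results to the classical model of homogeneous inclusions. Let $D_1,\dots,D_m\subset\subset\Omega$ be smooth domains with disjoint closures, let $D$ be their union, and assume that $\Omega\setminus\overline D$ is connected. For $k\in\big((0,\infty)\setminus\{1\}\big)^m$, let $\sigma=k_l$ in $D_l$ and $\sigma=1$ elsewhere.

\begin{proposition}\label{pro-appl}
For almost every $k$, and for every $k$ if $d=2$ and $\Omega$ is simply connected, a point $z\in\Omega\setminus\partial D$ is detected if and only if $z\in D$.
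\end{proposition}

\noindent{\bf Proof.} The planar statement is contained in Theorem~\ref{thm1}. For the other one, use the coordinates $s_l=1/(k_l-1)$. In these coordinates, \eqref{family} is the translation $s\mapsto s+\tau(1,\dots,1)$. The quantities $\kappa_j$ in \eqref{kappa} are continuous functions of $s$, so the set where \eqref{sum-kappa} fails is measurable. By the proof of Lemma~\ref{lem-Wegner}, it meets every line parallel to $(1,\dots,1)$ in a null set. By Fubini's theorem, $\sigma$ is tame for almost every $k$. We conclude with Propositions~\ref{pro-out} and \ref{pro-in}. \proofend

\begin{remark}\label{rem-neutral}
The separation of the signs cannot be dropped from Theorem~\ref{thm1}, as the classical neutral coated disk shows. Let $\Omega$ be the unit disk, $\Gamma=\partial\Omega$, and $0<\rho<1$. Let $\sigma$ be $5/2$ for $|x|<\rho/\sqrt2$, be $1/2$ for $\rho/\sqrt2<|x|<\rho$, and be $1$ elsewhere. For $g=e\cdot\nu$, the function $v_g$ is given in these three regions by
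\[
\frac12\,e\cdot x,\qquad\Big(\frac32-\frac{\rho^2}{2|x|^2}\Big)e\cdot x,\qquad e\cdot x .
\]
Thus $Fg=0$, whereas $\langle\Phi_z,g\rangle=1$ for all $z$. By \eqref{Picard}, no point is detected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.

\bibitem{AGH} H. Ammari, R. Griesmaier, and M. Hanke, \emph{Identification of small inhomogeneities: asymptotic factorization}, Math. Comp. \textbf{76} (2007), 1425--1448.

\bibitem{Beals} R. Beals, \emph{Indefinite Sturm--Liouville problems and half-range completeness}, J. Differential Equations \textbf{56} (1985), 391--407.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet Jr., \emph{$T$-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

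\bibitem{Bruhl} M. Br\"uhl, \emph{Explicit characterization of inclusions in electrical impedance tomography}, SIAM J. Math. Anal. \textbf{32} (2001), 1327--1341.

\bibitem{BruhlHanke} M. Br\"uhl and M. Hanke, \emph{Numerical implementation of two noniterative methods for locating inclusions by impedance tomography}, Inverse Problems \textbf{16} (2000), 1029--1042.

\bibitem{Curgus} B. \'Curgus, \emph{On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory \textbf{8} (1985), 462--488.

\bibitem{GebauerHyvonen} B. Gebauer and N. Hyv\"onen, \emph{Factorization method and irregular inclusions in electrical impedance tomography}, Inverse Problems \textbf{23} (2007), 2159--2170.

\bibitem{GrinbergKirsch} N. Grinberg and A. Kirsch, \emph{The factorization method for obstacles with a-priori separated sound-soft and sound-hard parts}, Math. Comput. Simulation \textbf{66} (2004), 267--279.

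\bibitem{HankeBruhl} M. Hanke and M. Br\"uhl, \emph{Recent progress in electrical impedance tomography}, Inverse Problems \textbf{19} (2003), S65--S90.

\bibitem{Harrach} B. Harrach, \emph{Recent progress on the factorization method for electrical impedance tomography}, Comput. Math. Methods Med. (2013), Art. ID 425184.

\bibitem{HarrachUllrich} B. Harrach and M. Ullrich, \emph{Monotonicity-based shape reconstruction in electrical impedance tomography}, SIAM J. Math. Anal. \textbf{45} (2013), 3382--3403.

\bibitem{Kirsch} A. Kirsch, \emph{Characterization of the shape of a scattering obstacle using the spectral data of the far field operator}, Inverse Problems \textbf{14} (1998), 1489--1512.

\bibitem{KirschGrinberg} A. Kirsch and N. Grinberg, \emph{The factorization method for inverse problems}, Oxford University Press, 2008.

\bibitem{LeeUhlmann} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

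\bibitem{McPhedranMilton} R. C. McPhedran and G. W. Milton, \emph{A review of anomalous resonance, its associated cloaking, and superlensing}, arXiv:1910.13808.

\bibitem{MiltonNicorovici} G. W. Milton and N.-A. P. Nicorovici, \emph{On the cloaking effects associated with anomalous localized resonance}, Proc. R. Soc. A \textbf{462} (2006), 3027--3059.

\bibitem{Nguyen} H.-M. Nguyen, \emph{Cloaking via anomalous localized resonance for doubly complementary media in the quasistatic regime}, J. Eur. Math. Soc. \textbf{17} (2015), 1327--1365; arXiv:1407.7977.

\bibitem{Schmitt} S. Schmitt, \emph{The factorization method for EIT in the case of mixed inclusions}, Inverse Problems \textbf{25} (2009), 065012.

\bibitem{Wegner} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
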